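\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\topInt}[1]{\operatorname{int}(#1)}
\newcommand{\spb}{s}
\newcommand{\pU}{\textup{(U)}}
\newcommand{\pI}{\textup{(I)}}
\newcommand{\pD}{\textup{(I$'$)}}
\newcommand{\pW}{\textup{(W)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
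\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{When do the notions of eventual cone invariance coincide?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	A matrix semigroup $(e^{tA})_{t \ge 0}$ can be eventually nonnegative with respect to a proper cone $K$ in a uniform, an individual or a weak sense. Gl\"uck and H\"olz separated these notions by examples in dimensions $4$ and $16$ and left open whether smaller examples exist.

	We first show that all three notions already differ for the ice cream cone in $\bbR^3$, the smallest possible dimension.

	Second, we determine the cones $K$ for which the notions coincide for every $A$: they are exactly the polyhedral cones.

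	Third, we determine, in terms of the Jordan normal form, the matrices $A$ for which the notions coincide for every $K$, and we prove that for each of the remaining matrices both implications between them are strict. Along the way, the Perron--Frobenius theorem for weakly eventually nonnegative semigroups is strengthened to a necessary and sufficient condition.
\end{abstract}

\maketitle

\section{Introduction and main concepts}

Let $X \neq \{0\}$ be a real vector space of finite dimension and let $K \subseteq X$ be a \emph{proper cone}, i.e., a closed convex cone with non-empty interior and $K \cap -K = \{0\}$. The semigroup generated by a linear map $A: X \to X$ is \emph{nonnegative} if $e^{tA}K \subseteq K$ for all $t \ge 0$; such semigroups were characterized by Schneider and Vidyasagar \cite{SV}. Semigroups that respect the cone only at large times were studied in \cite{NT} for the standard cone and in \cite{KT, Sootla} for general cones. Gl\"uck and H\"olz \cite{GH} discovered that, for general cones, it matters in which order the quantifiers are placed.

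\subsection*{Versions of eventual nonnegativity}

We say that a statement holds \emph{eventually} if it holds for all sufficiently large $t$. The following notions are from \cite[Definition~1.1]{GH}; $K' \subseteq X'$ denotes the dual cone.

\begin{definition}
	The semigroup $(e^{tA})_{t \ge 0}$ is called \dots
	\begin{enumerate}
		\item[\pU] \emph{uniformly eventually nonnegative} if eventually $e^{tA}K \subseteq K$.
		\item[\pI] \emph{individually eventually nonnegative} if, for each $x \in K$, eventually $e^{tA}x \in K$.
		\item[\pW] \emph{weakly eventually nonnegative} if, for each $x \in K$ and each $x' \in K'$, eventually $\ip{x'}{e^{tA}x} \ge 0$.
	\end{enumerate}
	We then also say that the pair $(A,K)$ has the respective property. We say that $(A,K)$ has property \pD{} if the dual pair $(A',K')$ has \pI.
\end{definition}

Properties \pU{} and \pW{} are unchanged by passing to the dual pair, so
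\begin{equation}\label{eq:implications}
	\pU \Rightarrow \pI \Rightarrow \pW
	\qquad \text{and} \qquad
	\pU \Rightarrow \pD \Rightarrow \pW.
\end{equation}
In particular, a pair with \pI{} but not \pD{} separates all three notions at once: it has \pI{} but not \pU, and its dual has \pW{} but not \pI.

It was observed in \cite{GH} that the notions coincide for polyhedral cones. On the other hand, \cite[Examples~3.1 and~3.3]{GH} give a pair with \pI{} but not \pU{} in dimension $4$, and a pair with \pW{} but not \pI{} in dimension $16$. Whether the first phenomenon occurs in dimension $3$, and the second one below dimension $16$, was left open there.

\subsection*{Cones vs.\ generators}

Both phenomena occur in dimension $3$ (Example~\ref{exa:ice-cream}). This is optimal, as proper cones in lower dimension are polyhedral. The main purpose of the article is to say exactly which cones and which generators admit such examples.

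For a fixed cone, \pW{} implies \pU{} for all generators \emph{if and only if} the cone is polyhedral (Theorem~\ref{thm:cones}). On every non-polyhedral cone that is self-dual or semialgebraic, both implications $\pU \Rightarrow \pI \Rightarrow \pW$ are strict (Corollary~\ref{cor:both-strict}). For arbitrary non-polyhedral cones either one of the two can be an equivalence (Example~\ref{exa:flat}).

For a fixed generator there is a dichotomy (Theorem~\ref{thm:generators}). If $A$ belongs to an explicit list of Jordan types, then the three notions coincide for all cones. Every other $A$ admits a cone with \pI{} but not \pU{} and a cone with \pW{} but not \pI.

\subsection*{Further related literature}

On infinite-dimensional Banach lattices, individual and uniform eventual positivity were separated in \cite{DGK}, and recently for self-adjoint semigroups in \cite{Dobrick}; see \cite{ISem} for an introduction to this theory. Those examples have no finite-dimensional analogue, since finite-dimensional lattice cones are polyhedral. Polyhedral cones have been characterized through their projections and sections by Mirkil \cite{Mirkil} and Klee \cite{Klee}, and we use a criterion of this kind. The matrices that leave some proper cone invariant were determined by Vandergraft \cite{Vandergraft} and Elsner \cite{Elsner}; see also \cite{Schneider}.

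\subsection*{Organization of the article}

Section~\ref{sec:cones} contains two lemmas from convex geometry, and Section~\ref{sec:examples} the examples in dimension $3$. Polyhedral cones are characterized in Section~\ref{sec:polyhedral}. In Section~\ref{sec:spectral} we determine the spectral consequences of \pW, which we use in Section~\ref{sec:generators} to classify the generators. The appendix shows the limits of the characterization of polyhedral cones.

\section{Properties of non-polyhedral cones}\label{sec:cones}

\subsection*{Notation and terminology}

We endow $X$ with a Euclidean norm and write $\calL(X)$ for the linear maps on $X$. The relative interior of a convex set $F$ is denoted by $\ri F$. For $x \in X$ and $x' \in X'$ we set $(x \otimes x')y := \ip{x'}{y}x$. The dual of a proper cone is proper, and $K'' = K$. A convex cone is \emph{polyhedral} if it is cut out by finitely many linear inequalities or, equivalently, if it is generated by finitely many vectors. A cone is \emph{invariant} if the semigroup under consideration is nonnegative with respect to it.

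Spectral notions refer to the complexification, and $\spb(A)$ is the largest real part of an eigenvalue of $A$. The \emph{index} of an eigenvalue is its multiplicity as a root of the minimal polynomial. None of the properties in~\eqref{eq:implications} changes when a real multiple of the identity is added to $A$.

\subsection*{A condition for polyhedrality}

The first lemma is known, see \cite{WE} and compare \cite{Mirkil, Klee}. We include a proof for the reader's convenience.

\begin{lemma}\label{lem:polyhedral}
	Let $K \subseteq X$ be a proper cone such that $K + \bbR u$ is closed for every $u \in K$. Then $K$ is polyhedral.
\end{lemma}

\begin{proof}
	We use induction on $\dim X$; in dimensions $0$ and $1$ there is nothing to prove. Let $0 \neq u \in K$, set $T := K + \bbR u$, and let $\rho$ be the quotient map modulo the non-zero subspace $T \cap -T$. Then $\rho K = \rho T$ is a proper cone with preimage $T$. For $v \in K$ the preimage of $\rho K + \bbR \rho v$ is
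	\[
		K + \bbR u + \bbR v = K + \bbR(u+v),
	\]
	which is closed. By the induction hypothesis $\rho K$ is polyhedral, and hence so is $T$.

	Now fix $e' \in \topInt{K'}$ and consider the compact base $S := \{x \in K : \ip{e'}{x} = 1\}$. For $u \in S$ the cone $[0,\infty)(S-u) = (K + \bbR u) \cap \ker e'$ is polyhedral, so it is generated by finitely many vectors $b_i - u$ with $b_i \in S$. Thus all points of $S$ close to $u$ are convex combinations of $u$ and the $b_i$, and $u$ is not an accumulation point of extreme points of $S$. By compactness $S$ has only finitely many extreme points.
\end{proof}

\subsection*{Separation in several steps}

A vector in the closure of $K + \bbR u$ cannot be strictly separated from this set by one functional. The next lemma uses several functionals instead. Its first step is the facial reduction procedure of Borwein and Wolkowicz \cite{BW}; the vectors $z_j$ will serve as eigenvectors later on.

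\begin{lemma}\label{lem:chain}
	Let $K$ be a proper cone, $u \in K$ and $v \in \overline{K + \bbR u} \setminus (K + \bbR u)$. There exist $m \ge 2$, $w_1, \dots, w_m \in X'$ and $z_1, \dots, z_m \in X$ with $\ip{w_i}{z_j} = \delta_{ij}$ such that, for $F_0 := K$ and $F_j := F_{j-1} \cap \ker w_j$, the following assertions hold:
	\begin{enumerate}[\upshape (a)]
		\item Each $w_j$ is nonnegative on $F_{j-1}$ and vanishes at $u$. Moreover, $\ip{w_j}{v} = 0$ for $j < m$ and $\ip{w_m}{v} = -1$.
		\item One has $z_j \in \ri F_{j-1}$ for $j < m$ and $z_m \in \lin F_{m-2}$. If $w_m$ does not vanish on $F_{m-1}$, then $z_m \in K$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Call a tuple $(w_1, \dots, w_m)$ with $m \ge 1$ a \emph{chain} if it satisfies (a). Chains exist: suppose that $w_1, \dots, w_{j-1}$ have been chosen and vanish at $u$ and $v$. The line $v + \bbR u$ does not meet $F_{j-1}$, so the two sets can be separated properly \cite[Theorem~11.3]{Rockafellar}. This gives a functional $w_j$ that is nonnegative on $F_{j-1}$, vanishes at $u$ and satisfies $\ip{w_j}{v} \le 0$. If $\ip{w_j}{v} < 0$, we normalize $w_j$ and stop. Otherwise $w_j$ does not vanish on $F_{j-1}$, so $\dim F_j < \dim F_{j-1}$; this can happen only finitely often.

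	Take a chain of minimal length $m$. Then $m \ge 2$, because $w_1$ is nonnegative on $\overline{K + \bbR u}$. No $w_j$ with $j < m$ vanishes on $F_{j-1}$, since it could be deleted otherwise. Hence there are $z_j \in \ri F_{j-1}$ with $\ip{w_j}{z_j} = 1$ for $j < m$. Moreover, $w_m - c w_{m-1}$ does not vanish on $F_{m-2}$ for any $c \in \bbR$, since $(w_1, \dots, w_{m-2}, w_m - c w_{m-1})$ would then be a shorter chain. So there is $z_m \in \lin F_{m-2}$ with $\ip{w_{m-1}}{z_m} = 0$ and $\ip{w_m}{z_m} = 1$. If $w_m$ does not vanish on $F_{m-1}$, we choose $z_m$ in $F_{m-1}$.

	Now $\ip{w_i}{z_j} = \delta_{ij}$ for $i \le j$. By adding to each $w_i$ a linear combination of $w_1, \dots, w_{i-1}$ we achieve this for all $i,j$. This changes neither the restriction of $w_i$ to $F_{i-1}$ nor its values at $u$ and $v$, so (a) and (b) hold.
\end{proof}

\section{Counterexamples in dimension three}\label{sec:examples}

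The first example answers both questions from \cite{GH}. It also lowers the dimension in \cite[Example~3.6]{GH}, where \pI{} and \pD{} are separated, from $16$ to $3$.

\begin{example}[The ice cream cone]\label{exa:ice-cream}
	Let $A := \diag(0,-1,-3)$ and consider the mutually dual cones
	\begin{align*}
		K &:= \{x \in \bbR^3 : x_1 \ge 0, \ x_1 + x_3 \ge 0, \ x_2^2 \le x_1(x_1+x_3)\}, \\
		K' &\phantom{:}= \{y \in \bbR^3 : y_3 \ge 0, \ y_1 - y_3 \ge 0, \ y_2^2 \le 4 y_3(y_1-y_3)\}.
	\end{align*}
	Both are linear images of the ice cream cone. We claim that $(A,K)$ has \pI{} but not \pU, and that $(A,K')$ has \pW{} but not \pI.

	Let $x \in K$. If $x_1 > 0$, then $e^{tA}x \to (x_1,0,0) \in \topInt{K}$. If $x_1 = 0$, then $x_2 = 0$ and $e^{tA}x = e^{-3t}x \in K$. So \pI{} holds. On the other hand, $y := (2,2,1)$ is in $K'$, whereas $e^{tA'}y = (2, 2e^{-t}, e^{-3t})$ is not in $K'$ once $e^t \ge 2$. Thus \pD{} fails, and the claim follows from~\eqref{eq:implications}.
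\end{example}

By \cite[Example~3.5]{GH}, \pI{} and \pD{} together do not imply \pU{} in dimension $4$. Here, too, dimension $3$ suffices.

\begin{example}[Individual eventual nonnegativity on both sides]
	Let $X$ be the space of real polynomials $g$ of degree at most $2$, let $a(g)$ be the coefficient of the quadratic term, and let $A$ be differentiation, so that $(e^{tA}g)(r) = g(r+t)$. For $n \in \bbN_0$ put $r_n := n^{3/2}$ and $d_n := r_{n+1} - r_n$; then $d_n \to \infty$ and $d_n^2 = o(r_n)$. Define $\ip{\varphi_n}{g} := g(r_n) - a(g) r_n$ and
	\[
		K := \{g \in X : a(g) \ge 0 \text{ and } \ip{\varphi_n}{g} \ge 0 \text{ for all } n\}.
	\]
	The functionals $a$ and $\varphi_n/(1+r_n^2)$ form a compact set that spans $X'$, and all of them take the value $1$ at the polynomial $r^2+r+1$. Hence $K$ is proper and every element of $K'$ is a finite nonnegative combination of $a$ and the $\varphi_n$.

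	Let $g \in K$. If $a(g) > 0$, then $g(r) \ge a(g) r$ for large $r$, and if $a(g) = 0$, then $g$ is nondecreasing. In both cases $e^{tA}g \in K$ eventually, so \pI{} holds. Next, linear interpolation between $r_n$ and $r_{n+1}$ shows that $g(r) \ge a(g)(r - d_n^2/4)$ for all $g \in K$ and $r \in [r_n,r_{n+1}]$. Thus $e^{tA'}\varphi_m \in K'$ eventually, for each fixed $m$. As $e^{tA'}a = a$, we obtain \pD. Finally, $g_n(r) := (r-r_n)(r-r_{n+1}) + r$ belongs to $K$, and $\ip{\varphi_n}{e^{tA}g_n} = t(t - d_n + 1)$. For each $t > 0$ this is negative when $n$ is large, so \pU{} fails.
\end{example}

\section{A characterization of polyhedral cones}\label{sec:polyhedral}

\begin{theorem}\label{thm:cones}
	For each proper cone $K \subseteq X$ the following assertions are equivalent:
	\begin{enumerate}[\upshape (i)]
		\item The cone $K$ is polyhedral.
		\item Every weakly eventually nonnegative semigroup on $X$ is uniformly eventually nonnegative.
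		\item For every $A \in \calL(X)$, the pair $(A,K)$ has \pI{} if and only if it has \pD.
		\item Assertion~\textup{(iii)} holds for all $A$ that are diagonalizable over $\bbR$.
	\end{enumerate}
\end{theorem}

For $u \in K$ and $v \in \overline{K + \bbR u}$ we measure the contact between $K$ and the tangent direction $v$ by
\[
	f_{u,v}(r) := \dist(u + rv, K), \qquad r > 0.
\]
The proof rests on an alternative. If $f_{u,v}$ vanishes only to finite order as $r \downarrow 0$, then an orbit can leave $K$ along $v$. If it vanishes at least quadratically, then a dual orbit can leave $K'$.

\begin{proposition}\label{prop:curved}
	Let $u \in K$, $v \in \overline{K + \bbR u}$ and $q > 1$, and assume that $f_{u,v}(r)$ is not $O(r^q)$ as $r \downarrow 0$. Then there is an $A \in \calL(X)$, diagonalizable over $\bbR$, such that $(A,K)$ has \pD{} but not \pI.
\end{proposition}

\begin{proof}
	The assumption implies $u \neq 0$ and $v \notin \bbR u$. Choose $u' \in \topInt{K'}$ with $\ip{u'}{u} = 1$. Since $f_{u,v-cu}(r) = (1-cr) f_{u,v}(r/(1-cr))$ for small $r$, we may assume that $\ip{u'}{v} = 0$.

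	All functionals in $G := \{x' \in K' : \ip{x'}{u} = 0\}$ are nonnegative at $v$. Choose $v' \in X'$ with $\ip{v'}{u} = 0$ and $\ip{v'}{v} = 1$; if some element of $G$ is positive at $v$, choose $v'$ in $G$. The operators $P := u \otimes u'$, $Q := v \otimes v'$ and $R := \id - P - Q$ are projections that annihilate each other. For $A := -Q - qR$ one has
	\[
		e^{tA} = P + e^{-t}Q + e^{-qt}R.
	\]

	Let $x' \in K'$. If $\ip{x'}{u} > 0$, then $e^{tA'}x' \to \ip{x'}{u}u' \in \topInt{K'}$. Otherwise $x' \in G$, and
	\[
		e^{tA'}x' = (e^{-t} - e^{-qt}) \ip{x'}{v} v' + e^{-qt}x'
	\]
	is in $K'$ for all $t \ge 0$ by the choice of $v'$. So \pD{} holds.

	The functional $-v'$ vanishes at $u$ and is negative at $v$, so it is not in $K'$. Hence there is $x \in K$ with $c := \ip{v'}{x} > 0$, and we can normalize it to $\ip{u'}{x} = 1$. If $e^{tA}x = u + ce^{-t}v + e^{-qt}Rx$ were eventually in $K$, we would get $f_{u,v}(cr) \le r^q \norm{Rx}$ for all small $r$. So \pI{} fails.
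\end{proof}

\begin{proposition}\label{prop:flat}
	Let $u \in K$ and $v \in \overline{K + \bbR u} \setminus (K + \bbR u)$, and assume that $f_{u,v}(r) = O(r^2)$ as $r \downarrow 0$. Then there is an $A \in \calL(X)$, diagonalizable over $\bbR$, such that $(A,K)$ has \pI{} but not \pD.
\end{proposition}

\begin{proof}
	Take $w_j$, $z_j$ and $F_j$ from Lemma~\ref{lem:chain} and numbers $0 = \lambda_1 < \dots < \lambda_m = 1$. Set $R := \id - \sum_j z_j \otimes w_j$ and $A := -\sum_j \lambda_j \, z_j \otimes w_j - 3R$. Then
	\[
		e^{tA} = \sum_{j=1}^m e^{-\lambda_j t} \, z_j \otimes w_j + e^{-3t}R.
	\]

	To show \pI, let $x \in K$. If $x \in F_{m-1}$, then
	\[
		e^{tA}x = (e^{-t} - e^{-3t}) \ip{w_m}{x} z_m + e^{-3t}x.
	\]
	This is in $K$, since $\ip{w_m}{x} \ge 0$ and since $z_m \in K$ if $\ip{w_m}{x} > 0$. Otherwise $x \in F_{j-1} \setminus F_j$ for some $j \le m-1$. Then $\ip{w_i}{x} = 0$ for $i < j$ and $\ip{w_j}{x} > 0$. The vectors $x, z_j, \dots, z_m$ lie in $\lin F_{j-1}$, hence so does the orbit of $x$. As $e^{\lambda_j t}e^{tA}x \to \ip{w_j}{x} z_j \in \ri F_{j-1}$, the orbit is eventually in $F_{j-1} \subseteq K$.

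	To disprove \pD, note that $-z_m \notin K$: otherwise $-z_m$ would be a point of $F_{m-1}$ at which $w_m$ is negative. So there is $x' \in K'$ with $c := \ip{x'}{z_m} > 0$. The orbit $y(t) := e^{tA'}x'$ is bounded, and Lemma~\ref{lem:chain}(a) gives
	\[
		\ip{y(t)}{u} = O(e^{-3t}), \qquad \ip{y(t)}{v} = -ce^{-t} + O(e^{-3t}).
	\]
	Whenever $y(t) \in K'$, one has $\ip{y(t)}{u + rv} \ge -\norm{y(t)} f_{u,v}(r)$ for all $r > 0$. For $r = e^{-3t/2}$ the left hand side is $-ce^{-5t/2} + O(e^{-3t})$, while the right hand side is $O(e^{-3t})$. Thus $y(t) \notin K'$ for all large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
	``(i) $\Rightarrow$ (ii)'' As noted in \cite{GH}, it suffices to apply \pW{} to finitely many generators of $K$ and of $K'$.

	``(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv)'' The first implication follows from~\eqref{eq:implications} and the second is trivial.

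	``(iv) $\Rightarrow$ (i)'' If $K$ is not polyhedral, Lemma~\ref{lem:polyhedral} yields $u \in K$ and $v \in \overline{K + \bbR u} \setminus (K + \bbR u)$. Then Proposition~\ref{prop:curved} with $q = 2$ or Proposition~\ref{prop:flat} applies, so (iv) fails.
\end{proof}

The next result applies, for instance, to all ice cream cones of dimension at least $3$ and to the cones of positive semidefinite matrices of size at least $2$. We call a proper cone \emph{smooth} if it has exactly one supporting hyperplane at each non-zero boundary point.

\begin{corollary}\label{cor:both-strict}
	Let $K$ be a non-polyhedral proper cone with one of the following properties:
	\begin{enumerate}[\upshape (a)]
		\item $K$ is linearly isomorphic to $K'$.
		\item $K$ is semialgebraic.
		\item Both $K$ and $K'$ are smooth.
	\end{enumerate}
	Then there are $A_1, A_2 \in \calL(X)$ such that $(A_1,K)$ has \pI{} but not \pU, and $(A_2,K)$ has \pW{} but not \pI.
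\end{corollary}

\begin{proof}
	By~\eqref{eq:implications} it suffices to find one generator with \pI{} but not \pD, and one with \pD{} but not \pI. In case (a), Theorem~\ref{thm:cones} gives one of them, and its dual gives the other. In cases (b) and (c) the hypotheses pass to $K'$, so we only need to show that Proposition~\ref{prop:curved} is applicable to $K$.

	(b) Take $u \in K$ and $v \in \overline{K + \bbR u} \setminus (K + \bbR u)$. The function $f_{u,v}$ is strictly positive and semialgebraic. Semialgebraic functions of one variable grow at most polynomially \cite[Proposition~2.6.1]{BCR}, so $f_{u,v}(r) \ge r^N$ for some $N \in \bbN$ and all small $r$. Take $q := N+1$.

	(c) Note that $\dim X \ge 3$. In the affine hull of a compact base of $K$, take a Euclidean ball that contains the base and whose boundary sphere touches it at a point $u$. Let $v \neq 0$ be tangent to this sphere at $u$. By smoothness, $\overline{K + \bbR u}$ is a half space with $v$ on its boundary. As $K$ is contained in the cone over the ball, $f_{u,v}(r) \ge cr^2$ for some $c > 0$ and all small $r$. Take $q := 3$.
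\end{proof}

\section{The spectral content of weak eventual nonnegativity}\label{sec:spectral}

We call $A \in \calL(X)$ \emph{admissible} if $\spb(A)$ is an eigenvalue of $A$ and no eigenvalue with real part $\spb(A)$ has a larger index than $\spb(A)$. According to \cite[Theorem~4.1]{GH}, property \pW{} forces $\spb(A)$ to be an eigenvalue. The following theorem adds the condition on the index and shows that there is no further restriction on $A$.

\begin{theorem}\label{thm:admissible}
	For each $A \in \calL(X)$ the following assertions are equivalent:
	\begin{enumerate}[\upshape (i)]
		\item There is a proper cone $K$ such that $(A,K)$ has \pW.
		\item There is an invariant proper cone.
		\item The operator $A$ is admissible.
	\end{enumerate}
\end{theorem}

The equivalence of (ii) and (iii) is the continuous-time version of the classical result in \cite{Vandergraft, Elsner}, and we do not claim it as new. We reprove it because we need to prescribe vectors in the invariant cone. The first of our two lemmas is a standard fact of Pringsheim type.

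\begin{lemma}\label{lem:pringsheim}
	Let $g(t) = \sum_{\lambda, j} c_{\lambda,j} t^j e^{\lambda t}$ be a finite sum with $\lambda \in \bbC$ and $j \in \bbN_0$ that is real-valued, non-zero and eventually nonnegative. Let $(\alpha, l)$ be the lexicographically largest of the pairs $(\re \lambda, j)$ with $c_{\lambda,j} \neq 0$. Then $c_{\alpha,l} > 0$.
\end{lemma}

\begin{proof}
	The function $h(t) := t^{-l}e^{-\alpha t}g(t)$ equals $\sum_\omega c_{\alpha + i\omega, l} e^{i\omega t} + o(1)$ and is nonnegative for $t \ge t_0$, say, where $t_0 \ge 1$. Hence, for every $\omega \in \bbR$,
	\[
		\modulus{c_{\alpha+i\omega,l}} = \lim_{T \to \infty} \frac1T \Big| \int_{t_0}^T e^{-i\omega t}h(t) \,\dx t \Big| \le \lim_{T \to \infty} \frac1T \int_{t_0}^T h(t) \,\dx t = c_{\alpha,l}. \qedhere
	\]
\end{proof}

If $A$ is admissible and $\spb(A) = 0$, we write $k$ for the index of $0$, $P$ for the spectral projection associated with $0$, and $M := A^{k-1}P$. Then $M \neq 0$ and $MA = AM = 0$.

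\begin{lemma}\label{lem:invariant-cone}
	Let $A$ be admissible with $\spb(A) = 0$. Let $y, z \in X$ satisfy $My \neq 0$ and $e^{tA}z \to 0$. Then there is an invariant proper cone $D$ with $y \in \topInt{D}$ and $My + z \in D$.
\end{lemma}

\begin{proof}
	The vectors $A^jPy$, $0 \le j < k$, are linearly independent. So there is $\theta \in X'$ with $\theta = P'\theta$ that takes the value $1$ at each of them. For $\varepsilon > 0$ the set
	\[
		D := \{x \in X : \ip{\theta}{e^{tA}x} \ge \varepsilon \norm{e^{tA}x} \text{ for all } t \ge 0\}
	\]
	is an invariant closed convex cone with $D \cap -D = \{0\}$. For suitable $c, C > 0$ and all $t \ge 0$ we have
	\[
		\ip{\theta}{e^{tA}y} = \sum_{j<k} \frac{t^j}{j!} \ge c(1+t)^{k-1}
		\qquad \text{and} \qquad
		\norm{e^{tA}} \le C(1+t)^{k-1},
	\]
	the latter by admissibility. Hence $D$ contains a neighbourhood of $y$ if $\varepsilon$ is small. Moreover $Pz = 0$, so $\theta$ is constantly $1$ on the bounded orbit of $My + z$. Thus $My + z \in D$ for small $\varepsilon$.
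\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
	We may assume that $\spb(A) = 0$. The implication ``(ii) $\Rightarrow$ (i)'' is trivial, and ``(iii) $\Rightarrow$ (ii)'' follows from Lemma~\ref{lem:invariant-cone}.

	``(i) $\Rightarrow$ (iii)'' Let $i\omega$ be an eigenvalue whose index $l+1$ is maximal among the eigenvalues on $i\bbR$. The coefficient of $t^le^{i\omega t}$ in $e^{tA}$ is non-zero. Since $K$ and $K'$ span $X$ and $X'$, the same is true in $\ip{x'}{e^{tA}x}$ for some $x \in K$ and $x' \in K'$. By Lemma~\ref{lem:pringsheim} the coefficient of $t^l$ in this function is non-zero, too. So $0$ is an eigenvalue of index $l+1$.
\end{proof}

\section{A classification of generators}\label{sec:generators}

The eigenvalue $\spb(A)$ is called \emph{dominant} if all other eigenvalues have real part less than $\spb(A)$.

\begin{theorem}\label{thm:generators}
	Let $A \in \calL(X)$.
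	\begin{enumerate}[\upshape (a)]
		\item If $A$ is not admissible, then $(A,K)$ does not have \pW{} for any proper cone $K$.
		\item Let $A$ be admissible. Assume that its minimal polynomial has degree at most $2$, or that $A$ is diagonalizable over $\bbC$ and all its eigenvalues have the same real part. Then, for every proper cone $K$, \pW{} implies that $K$ is invariant.
		\item Assume that $\spb(A)$ is an algebraically simple and dominant eigenvalue and that $A$ has no other real eigenvalue. Then, for every proper cone $K$, \pW{} implies that eventually $e^{tA}(K \setminus \{0\}) \subseteq \topInt{K}$.
		\item In all remaining cases there are proper cones $K_1, K_2 \subseteq X$ such that $(A,K_1)$ has \pI{} but not \pD, and $(A,K_2)$ has \pD{} but not \pI. In particular, $(A,K_1)$ has \pI{} but not \pU, and $(A,K_2)$ has \pW{} but not \pI.
	\end{enumerate}
\end{theorem}

Thus, for a given $A$, the implication $\pI \Rightarrow \pU$ holds for all cones if and only if $\pW \Rightarrow \pI$ does, and this happens exactly in cases (a)--(c). For (d) we construct examples in dimension at most $5$ and lift them through quotient maps.

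\subsection*{Lifting from a quotient}

By a \emph{model} we mean a tuple $(Y,B,L,x)$ where $L$ is a proper cone in a finite-dimensional space $Y$, the pair $(B,L)$ has \pD, and $x \in L$ satisfies $e^{tB}x \notin L$ for arbitrarily large $t$.

\begin{lemma}\label{lem:lifting}
	Let $A$ be admissible with $\spb(A) = 0$, let $(Y,B,L,x)$ be a model, and let $\pi: X \to Y$ be a linear surjection with $\pi A = B\pi$. Assume one of the following:
	\begin{enumerate}
		\item[\upshape ($\alpha$)] $Y = \bbR x + BY$.
		\item[\upshape ($\beta$)] There are $y,z \in X$ with $My \neq 0$, $e^{tA}z \to 0$, $\pi y \in L$ and $\pi(My + z) = x$.
	\end{enumerate}
	Then there is a proper cone $K \subseteq X$ such that $(A,K)$ has \pD{} but not \pI.
\end{lemma}

\begin{proof}
	In case ($\alpha$) the space $X$ is spanned by $\pi^{-1}(\{x\})$ and $AX$. As $M \neq 0$ and $MA = 0$, there is $y \in X$ with $\pi y = x$ and $My \neq 0$. So in both cases Lemma~\ref{lem:invariant-cone} yields an invariant proper cone $D$, a vector $y \in \topInt{D}$ with $\pi y \in L$, and a vector $\tilde x \in D$ with $\pi \tilde x = x$.

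	Set $K := D \cap \pi^{-1}(L)$. A small perturbation of $y$ lies in $\topInt{D} \cap \pi^{-1}(\topInt{L})$. Therefore $K$ is proper, and $K' = D' + \pi'L'$ by \cite[Corollaries~16.3.2 and~16.4.2]{Rockafellar}. Since $D'$ is invariant under the dual semigroup and $e^{tA'}\pi' = \pi'e^{tB'}$, the pair $(A,K)$ has \pD. It does not have \pI, since $\tilde x \in K$ and $\pi e^{tA}\tilde x = e^{tB}x$.
\end{proof}

\subsection*{Four models}

\begin{example}[Three real roots]\label{exa:model-real}
	Let $\chi$ be a real cubic polynomial with only real roots and let $V$ be the space of real solutions of $\chi(\dx/\dx t)g = 0$. By Rolle's theorem each non-zero $g \in V$ has at most two real zeros, counted with multiplicity. Hence for each $n \in \bbN_0$ there is $g_n \in V$ that is negative on $(n,n+1)$ and positive outside of $[n,n+1]$. The closed cone
	\[
		V_+ := \{g \in V : g(n) \ge 0 \text{ for all } n \in \bbN_0\}
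	\]
	contains no line and contains all $g_n$. The values at $0,1,2$ show that $g_0,g_1,g_2$ are linearly independent, so $V_+$ is proper. Each non-zero $g \in V_+$ is eventually positive, so its shifts $g(\,\cdot + t)$ are eventually in $V_+$.

	Let $Y := V'$ and $L := V_+'$, let $B$ be the dual of differentiation, and let $x$ be the evaluation at $0$. We have just shown \pD. For non-integer $t > 0$ the evaluation $e^{tB}x$ at $t$ is negative at $g_{\lfloor t \rfloor}$, so it is not in $L$. Thus $(Y,B,L,x)$ is a model. The vector $x$ is cyclic for $B$, so ($\alpha$) holds, and $B$ has minimal polynomial $\chi$ up to a scalar.
\end{example}

The other three models have the form $L := C + [0,\infty)x$, where $C$ is an invariant proper cone and $-x \notin C$. Such an $L$ is a proper cone, and $L' = \{y' \in C' : \ip{y'}{x} \ge 0\}$. Hence $(B,L)$ has \pD{} provided that
\begin{equation}\label{eq:model-condition}
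	\text{for each } y' \in C', \text{ eventually } \ip{y'}{e^{tB}x} \ge 0.
\end{equation}
We regard $\bbC$ as a real vector space with the pairing $\re(w'w)$. We will twice use the following elementary fact for $\lambda \ge 0$ and $\modulus{\zeta} = 1$:
\begin{equation}\label{eq:circle}
	\modulus{\zeta - \lambda} \le 1 - \lambda \ \text{ and } \ \zeta \neq 1 \quad \Longrightarrow \quad \lambda = 0.
\end{equation}

\begin{example}[A damped rotation]\label{exa:model-damped}
	Let $\mu \in \bbC \setminus \bbR$ with $\re \mu < 0$. On $Y := \bbR \times \bbR \times \bbC$ consider either of the semigroups
	\[
		e^{tB}(p,q,w) = (p, e^{-at}q, e^{\mu t}w)
		\qquad \text{or} \qquad
		e^{tB}(p,q,w) = (p+tq, q, e^{\mu t}w),
	\]
	where $a \ge 0$; in the second case put $a := 0$. Choose $\vartheta \in (0,1)$ with $\re \mu \le -\vartheta a$. Then
	\[
		C := \{(p,q,w) : p \ge 0, \ q \ge 0, \ \modulus{w} \le p^{1-\vartheta}q^{\vartheta}\}
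	\]
	is an invariant proper cone. Let $x := (1,0,1)$. For $y' = (p',q',w') \in C'$ we have $p' \ge 0$ and $\ip{y'}{e^{tB}x} = p' + \re(w'e^{\mu t})$. If $p' > 0$, this is eventually positive. If $p' = 0$, then $w' = 0$, because for every $w$ the cone $C$ contains $(p,1,w)$ for large $p$. So~\eqref{eq:model-condition} holds.

	All points of $L$ with $q = 0$ have a real third component. Hence $e^{tB}x = (1,0,e^{\mu t})$ is not in $L$ whenever $e^{\mu t} \notin \bbR$, and $(Y,B,L,x)$ is a model.
\end{example}

\begin{example}[A rotation and a decaying mode]\label{exa:model-rotation}
	Let $\omega > 0$ and $\re \nu < 0$. Put $Z := \bbR$ if $\nu$ is real and $Z := \bbC$ otherwise. On $Y := \bbR \times \bbC \times Z$ let $e^{tB}(p,w,z) := (p, e^{i\omega t}w, e^{\nu t}z)$. The ice cream cone
	\[
		C := \{(p,w,z) : p \ge (\modulus{w}^2 + \modulus{z}^2)^{1/2}\}
	\]
	is invariant and self-dual. Let $x := (1,1,1)$. For $y' = (p',w',z') \in C'$ we have
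	\[
		\ip{y'}{e^{tB}x} \ge p' - \modulus{w'} - \modulus{z'}e^{t \re \nu}.
	\]
	Since $p' \ge \modulus{w'}$, with strict inequality if $z' \neq 0$, we obtain~\eqref{eq:model-condition}.

	Let $e^{i\omega t} \neq 1$ and suppose that $e^{tB}x - \lambda x \in C$ for some $\lambda \ge 0$. Then $\lambda = 0$ by~\eqref{eq:circle}, but $(1,e^{i\omega t},e^{\nu t}) \notin C$. So $(Y,B,L,x)$ is a model. It satisfies ($\alpha$), as $BY = \{p = 0\}$.
\end{example}

\begin{example}[A rotation and a Jordan block]\label{exa:model-jordan}
	Let $\omega > 0$. On $Y := \bbR \times \bbR \times \bbC$ let $e^{tB}(p,q,w) := (p+tq, q, e^{i\omega t}w)$ and
	\[
		C := \big\{(p,q,w) : p \ge 0, \ \modulus{w} \le q, \ q \le \sqrt{p(q - \modulus{w})}\,\big\}.
	\]
	This is an invariant proper cone; it is convex because the geometric mean is concave and increasing in each variable. Let $x := (0,1,1)$. For $y' = (p',q',w') \in C'$ we have $p' \ge 0$ and $\ip{y'}{e^{tB}x} \ge p't + q' - \modulus{w'}$. If $p' = 0$, then $q' \ge \modulus{w'}$, because for $\modulus{w} < 1$ the cone $C$ contains $(p,1,w)$ for large $p$. So~\eqref{eq:model-condition} holds.

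	Let $e^{i\omega t} \neq 1$ and suppose that $e^{tB}x - \lambda x \in C$ for some $\lambda \ge 0$. Again $\lambda = 0$ by~\eqref{eq:circle}, but $(t,1,e^{i\omega t}) \notin C$. So $(Y,B,L,x)$ is a model. It satisfies ($\alpha$), as $BY = \{q = 0\}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
	Assertion (a) is part of Theorem~\ref{thm:admissible}. From now on $A$ is admissible and $\spb(A) = 0$.

	(b) Assume \pW{} and let $x \in K$ and $x' \in K'$. If the minimal polynomial has degree at most $2$, then $A^2 = -aA$ for some $a \ge 0$. Thus $\ip{x'}{e^{tA}x}$ is a monotone function of $t$. Being nonnegative at $t = 0$ and for large $t$, it is nonnegative for all $t \ge 0$. If $A$ is diagonalizable with spectrum in $i\bbR$, then $e^{t_nA} \to \id$ for some sequence $t_n \to \infty$. Hence $\ip{x'}{e^{tA}x} = \lim_n \ip{x'}{e^{(t+t_n)A}x} \ge 0$.

	(c) Assume \pW. Here $e^{tA} \to P = u \otimes u'$ for some $u \in X$ and $u' \in X'$. For $x \in K$ and $x' \in K'$, the only term in $\ip{x'}{e^{tA}x}$ with a real exponent is the constant $\ip{x'}{u}\ip{u'}{x} \ge 0$. If this constant is $0$, then the function vanishes identically by Lemma~\ref{lem:pringsheim}, so $\ip{x'}{x} = 0$. By taking $x' \in \topInt{K'}$ we see that $\ip{u'}{x} \neq 0$ for all non-zero $x \in K$. By taking $x \in \topInt{K}$ we see that $\ip{x'}{u} \neq 0$ for all non-zero $x' \in K'$. So $\ip{x'}{Px} > 0$ for all unit vectors $x \in K$ and $x' \in K'$. By compactness the same holds for $e^{tA}$ in place of $P$ when $t$ is large, which is the claim.

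	(d) It suffices to find $K_2$. Indeed, $A'$ has the same Jordan form as $A$, and the dual of a cone $K_2$ for $A'$ serves as $K_1$ for $A$. We apply Lemma~\ref{lem:lifting}. A surjection $\pi$ with $\pi A = B\pi$ exists whenever the real Jordan blocks of $B$ can be assigned to distinct real Jordan blocks of $A$ with the same eigenvalues and at least the same size.

	If the minimal polynomial of $A$ has at least three real roots, counted with multiplicity, we use Example~\ref{exa:model-real} with a cubic divisor $\chi$ formed from three of them. So assume that it has at most two. Then $k \le 2$, and since (b) does not apply, $A$ has a non-real eigenvalue. Three cases remain.

	\emph{Case 1: There is an eigenvalue $i\omega$ with $\omega > 0$ and an eigenvalue $\nu$ with $\re \nu < 0$.} Use Example~\ref{exa:model-rotation}.

	\emph{Case 2: There is an eigenvalue $i\omega$ with $\omega > 0$ and all eigenvalues lie on $i\bbR$.} Since (b) does not apply, some eigenvalue has index at least $2$. So $k = 2$ by admissibility, and we use Example~\ref{exa:model-jordan}.

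	\emph{Case 3: The eigenvalue $0$ is dominant.} Then there is a non-real eigenvalue $\mu$ with $\re \mu < 0$. Since (c) does not apply, the algebraic multiplicities of the real eigenvalues add up to at least $2$. We use Example~\ref{exa:model-damped} and verify ($\beta$). Note that $\pi$ maps each real spectral subspace of $A$ onto the corresponding one of $B$.

	If $k = 1$, take the first semigroup in the example, where $-a$ is a second real eigenvalue of $A$ (possibly $a = 0$), and choose $y \in PX$ with $\pi y = (1,0,0)$. If $k = 2$, take the second semigroup and choose $y \in PX$ with $\pi y = (0,1,0)$. In both situations $\pi y \in L$ and $\pi My = (1,0,0)$, so $My \neq 0$. Finally, choose $z$ in the real spectral subspace for $\{\mu, \overline{\mu}\}$ with $\pi z = (0,0,1)$. Then $e^{tA}z \to 0$ and $\pi(My+z) = x$.
\end{proof}

\appendix

\section{A cone with a very flat point}

In view of Theorem~\ref{thm:generators} and Corollary~\ref{cor:both-strict} one might expect that each of the implications $\pW \Rightarrow \pI$ and $\pI \Rightarrow \pU$ characterizes polyhedral cones on its own. This is false for both of them, so Theorem~\ref{thm:cones}(ii) cannot be weakened in this way.

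\begin{example}\label{exa:flat}
	There is a non-polyhedral proper cone $K \subseteq \bbR^3$ such that, for all generators, \pW{} implies \pI{} on $K$, and \pI{} implies \pU{} on $K'$.

	Let $f: [0,1/2] \to \bbR$ satisfy $f(0) = 0$ and $f(1/n) = e^{-n^2}$ for $n \ge 2$, and be affine between consecutive points $1/n$. It is increasing and convex, since it interpolates the strictly convex function $e^{-1/\xi^2}$, and
	\begin{equation}\label{eq:flat}
		f(\xi) \le \exp\big(-(1/\xi - 1)^2\big) \qquad \text{for } 0 < \xi \le 1/2.
	\end{equation}
	We denote the coordinates on $\bbR^3$ by $(p,\xi,\eta)$ and let $K$ be the cone over the set $\{(1,\xi,\eta) : 0 \le \xi \le 1/2, \ f(\xi) \le \eta \le 1\}$. Its extreme rays are spanned by
	\[
		z_0 := (1,0,0), \quad z_1 := (1,0,1), \quad (1,1/2,1), \quad x_n := (1, 1/n, e^{-n^2}) \quad (n \ge 2).
	\]
	If a $3 \times 3$ matrix $A$ has a non-real eigenvalue or a minimal polynomial of degree at most $2$, then \pW{} implies \pU{} by Theorem~\ref{thm:generators}(a)--(c). So let $A$ have real spectrum and one-dimensional eigenspaces.

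	Let $\calE$ be the real span of the functions $t^je^{\lambda t}$ with $\lambda \in \bbR$ and $j \in \bbN_0$. A quotient of non-zero elements of $\calE$ is asymptotic to $ct^je^{\lambda t}$ for some $c \neq 0$, $j \in \mathbb{Z}$ and $\lambda \in \bbR$. In particular, it eventually has constant sign, its modulus eventually lies between $e^{-Ct}$ and $e^{Ct}$ for some $C$, and it is $O(1/t)$ if it tends to $0$. Each non-zero curve $x(\,\cdot\,) \in \calE^3$ has a limit direction $\ell = \lim_{t \to \infty} x(t)/\norm{x(t)}$. For an orbit of the semigroup, $\ell$ is an eigenvector of $A$.

	\emph{Step 1. For each unit vector $\ell$ there is a finite set $\Psi(\ell) \subseteq K'$ with the following property. If $x(\,\cdot\,) \in \calE^3$ has limit direction $\ell$ and each $\psi \in \Psi(\ell)$ is eventually nonnegative at $x(t)$, then eventually $x(t) \in K$, or else $\ell = z_0$ and the $\eta$-component of $x(\,\cdot\,)$ vanishes identically.}

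	For $\ell \notin K$ take a functional in $K'$ that is negative at $\ell$. Near a point $\ell \in K \setminus \{z_0\}$, the cone is described by finitely many inequalities from $K'$. For $\ell = z_0$ take the coordinate functionals $\xi$ and $\eta$. Along the curve, $\xi/p$ and $\eta/p$ are then eventually nonnegative and tend to $0$. So $\xi/p = O(1/t)$, and~\eqref{eq:flat} gives $f(\xi/p) \le e^{-ct^2}$ for some $c > 0$ and large $t$. On the other hand, eventually $\eta/p \ge e^{-Ct}$ unless $\eta \equiv 0$.

	\emph{Step 2. If $(A,K)$ has \pW, then it has \pI.}

	Apply Step~1 to the orbit of a non-zero $x \in K$. In the exceptional case $x$ has $\eta$-component $0$, so it is a positive multiple of $z_0$. As $z_0 = \ell$ is then an eigenvector, the orbit stays in $K$.

	It remains to show that \pD{} implies \pU{} for $(A,K)$. So assume \pD; then \pI{} holds by Step~2. Put $y_\delta := (1,\delta,0)$.

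	\emph{Step 3. Let $\psi \in K'$. For each sufficiently small $\delta > 0$, eventually $\ip{\psi}{e^{tA}y_\delta} \ge 0$.}

	Write $e^{tA'}\psi = (b,-a,c)$ with $a,b,c \in \calE$. This curve is eventually in $K'$, so eventually $b \ge 0$. If the claim fails, then $b - \delta a$ is eventually negative for arbitrarily small $\delta > 0$. Hence eventually $a > 0$, and $b/a = O(1/t)$. For $\xi = t^{-2/3}$ we obtain from~\eqref{eq:flat}
	\[
		\frac1a \ip{e^{tA'}\psi}{(1,\xi,f(\xi))} = O(1/t) - t^{-2/3} + O\big(e^{Ct - (t^{2/3}-1)^2}\big),
	\]
	which is negative for large $t$, a contradiction.

	\emph{Step 4. The pair $(A,K)$ has \pU.}

	As $A$ has only finitely many unit eigenvectors, Step~3 shows that Step~1 applies to the orbit of $y_\delta$ for all small $\delta > 0$. By \pI, it suffices to find $n_0$ and $t_0$ such that $e^{tA}x_n \in K$ for all $n \ge n_0$ and $t \ge t_0$. If the orbit of some $y_\delta$ with $\delta > 0$ is eventually in $K$, this holds because $x_n$ is a convex combination of $z_0$, $z_1$ and $y_\delta$ for large $n$.

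	Otherwise, for all small $\delta > 0$, the orbit of $y_\delta$ lies in the plane $\{\eta = 0\}$ and has limit direction $z_0$. So this plane is invariant and $z_0$ is an eigenvector. After adding a multiple of the identity to $A$ we have $A(p,\xi,0) = (\beta\xi, \mu\xi, 0)$ for some $\beta, \mu \in \bbR$. Along an orbit in the plane with $\xi > 0$, the ratio $N := p/\xi$ solves $\dot N = \beta - \mu N$. Since $N \to \infty$ along the orbit of $y_\delta$, either $\mu < 0$, or $\mu = 0$ and $\beta > 0$. So there are $\gamma > 0$ and $n_0 \ge 2$ such that $\dot N \ge \gamma$ whenever $N \ge n_0 - 1$.

	Fix $C > \norm{A} + 1$. For $n \ge n_0$ the vector $x_n - e^{-n^2}z_1$ lies in the plane, has norm at most $2$, and has ratio $N \ge n-1$. Hence, for $t \ge \max\{1, 2/\gamma\}$,
	\[
		e^{tA}(x_n - e^{-n^2}z_1) = p \cdot (1,\xi,0) \quad \text{with} \quad 0 < p \le e^{Ct}, \quad 1/\xi \ge n - 1 + \gamma t,
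	\]
	and so $f(\xi) \le e^{-n^2 - (\gamma t - 2)^2}$ by~\eqref{eq:flat}.

	Next consider $h(t) := e^{tA}z_1 - e^{-Ct}z_1$. For $\psi \in K'$ the function $\ip{\psi}{e^{tA}z_1}$ either vanishes identically, in which case $\ip{\psi}{z_1} = 0$, or it is eventually positive and of larger order than $e^{-Ct}$. Thus $\ip{\psi}{h(t)}$ is eventually nonnegative, and it is not identically $0$ for $\psi = \eta$. By Step~1, eventually $h(t) \in K$. Finally,
	\[
		e^{tA}x_n = p \big[(1,\xi,f(\xi)) + f(\xi)z_0\big] + \big(e^{-n^2 - Ct} - p f(\xi)\big) z_1 + e^{-n^2}h(t).
	\]
	The coefficient of $z_1$ is nonnegative as soon as $(\gamma t - 2)^2 \ge 2Ct$. So all three summands are in $K$ from a time on that does not depend on $n \ge n_0$.
\end{example}

\end{document}
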